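# Field-Induced Diffusion in the Gaussian Disorder Model: Exact Results for Two- and Three-dimensional Hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nenashev et al. [arXiv:0912.3169] gave an approximate theory of the longitudinal diffusion coefficient $D_z$ for hopping in a Gaussian density of states. It predicts a parabolic field dependence and contains a fitted number of escape attempts. Here the same lattice model is treated without approximations. At every field $F$ and temperature, $D_z$ splits exactly into a trap term and a remainder that is at least the Einstein value $kT\mu/e$. In two dimensions the trap term is at least of order $(\mu F)^2\ln(1/F)$ as $F\to0$, so the deviation from the Einstein relation is not parabolic. At low temperatures the remainder is negligible, and at any fixed nonzero field $D_z$ diverges as $T\to0$, with an exponent that we determine. In a range of low fields we obtain $D_z/(\mu F)^2$ with its exact low-temperature prefactor. For nearest-neighbor hopping the number of escape attempts is then $4/3$ in two dimensions and $6/5$ in three.

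## I. INTRODUCTION

This paper deals with the spreading of a packet of non-interacting carriers that drifts in an electric field $F$. The carriers hop on a square or cubic lattice ($d=2,3$) with unit spacing. The site energies are independent, with the density of states

$$g(\varepsilon)\propto\exp(-\varepsilon^2/2\sigma^2).\tag{1}$$

This is the Gaussian disorder model of organic semiconductors [1]. With the field along the $Z$-axis, a hop from $x$ to $y$ has the Miller–Abrahams rate [2]

$$\Gamma_{xy}=\nu_{y-x}\min\left\{1,\ e^{-[\varepsilon_y-\varepsilon_x-eF(z_y-z_x)]/kT}\right\}.\tag{2}$$

Here $\nu_y=\nu_0e^{-2\|y\|/a}$ for $y$ in the set $\mathcal N$ of allowed hops, and $a$ is the localization length. The set $\mathcal N$ consists either of the nearest neighbors (range $r=1$) or of all other sites in a centered square or cube of $(2r+1)^d$ sites. It has $q$ elements. We write

$$s=\sigma/kT,\qquad f=eF/kT>0,\qquad v=\mu F,$$

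where $\mu$ is the mobility at the given field.

Simulations show that $D_z$ greatly exceeds $kT\mu/e$ already at low fields [3]. Nenashev et al. [4] attributed this to rare deep traps and obtained, for both $d=2$ and $d=3$,

$$D_z\approx\frac{kT}{e}\mu+\overline{n_{\rm esc}}\,\tau\,e^{3s^2/2}v^2,\qquad \tau=\Big\langle\Big(\sum_{y\in\mathcal N}\nu_ye^{-\varepsilon_y/kT}\Big)^{-1}\Big\rangle.\tag{3}$$

Their derivation assumes that successive trapping events are independent. The number of escape attempts $\overline{n_{\rm esc}}$ is taken to be field-independent and is fitted to simulations.

Later theories rely on other approximations or treat other models. Nikitenko and Kudrov [5] used a multiple-trapping description. Novikov [6] studied a continuum model to first order in $s^2$, found an $F^2\ln F$ term in 2D, and suggested that it had been missed in Ref. [4]. Such a term also occurs in the lattice Lorentz gas to first order in the obstacle density [7]. Exact results exist for pure trap models, in which the disorder does not affect the path [8]. For reversible motion in bounded disorder, the Einstein relation and the continuity of the steady state at $F\to0$ have been proved [9], the former recently with a rate [10]. None of these works controls $D_z$ for the rates (2) at strong disorder.

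We prove the following statements.

(i) At every field and temperature, $v>0$ and $D_z<\infty$ exist, and

$$D_z=\bar D_z+v^2\Theta,\qquad \bar D_z\ge kT\mu/e.\tag{4}$$

The time $\Theta>0$ is given by Eq. (17). The coefficient $\bar D_z$ belongs to a reference system with the same mobility.

(ii) At any fixed temperature,

$$\liminf_{F\to0}\frac{D_z-kT\mu/e}{v^2\ln(1/f)}\ge\frac{e^{-s^2}\langle V\rangle_0}{2\pi D_0}\qquad(d=2),\tag{5}$$

$$\liminf_{F\to0}\frac{D_z-kT\mu/e}{v^2}\ge e^{-s^2/2}\langle VR\rangle_0\qquad(d=3).\tag{6}$$

The subscript 0 means zero field. The quantity $\langle V\rangle_0>0$ is an explicit Gaussian integral, see Eq. (18), and $R$ is the resistance between a site and infinity.

(iii) At any fixed $F>0$ and $T\to0$, the ratio $\bar D_z/D_z$ is at most $e^{-s^2+o(s^2)}$, and

$$\ln v=-\frac{s^2}{2}+o(s^2),\qquad \ln D_z=\Big(\frac12+\frac1{2q}\Big)s^2+o(s^2).\tag{7}$$

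(iv) There are constants $C_1,\gamma_1>0$ such that, for large $s$ and

$$C_1s^{5/3}\le\ln(1/f)\le\gamma_1s^2,\tag{8}$$

one has

$$D_z=v^2e^{3s^2/2}\langle R^*\rangle_0\,[1+O(f^{1/4})].\tag{9}$$

Here $R^*$ is the resistance of a finite circuit built from the $q$ neighbors of one site. For nearest-neighbor hopping, $\langle R^*\rangle_0=2d\tau/(2d-1)$.

Section II sets up the notation, and Sec. III derives (i)–(iv). Section IV compares them with Eq. (3), and Sec. V concludes. Two groups of technical estimates are proved in the Appendices.

## II. MODEL AND TRANSPORT COEFFICIENTS

We choose the unit of time so that $\sum_y\nu_y=1$. Angle brackets denote the average over the energies and over the trajectories of a carrier starting at the origin. This corresponds to a packet of carriers started from random sites. Thus $v=\lim\langle z(t)\rangle/t$ and $D_z=\lim{\rm Var}\,z(t)/2t$.

We write $\|X\|_p=\langle|X|^p\rangle^{1/p}$, use $|x|$ for the maximum norm, and call $z_x$ the level of $x$. Neighbors are sites connected by an allowed hop. Positive constants $C,\gamma$ do not depend on $s$ or $f$ and may change from line to line.

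Introduce

$$\xi_x=\frac{\varepsilon_x}{\sigma},\quad w_x=e^{-s\xi_x},\quad \pi_x=w_xe^{fz_x},\quad c_{xy}=\pi_x\Gamma_{xy}=\nu_{y-x}\min(\pi_x,\pi_y).\tag{10}$$

The sequence of visited sites depends only on the conductances $c_{xy}$. We use the standard theory of resistor networks [11], with the energy form

$$\mathcal E(u,\psi)=\sum_{\rm bonds}c_{xy}(u_x-u_y)(\psi_x-\psi_y).$$

Let $G(x,y)$ be the potential at $y$ when a unit current flows from $x$ to infinity. Sending the current along the field gives

$$1/\pi_x\le G(x,x)\le C\sum_{k\ge0}\pi^{-1}_{x+k\hat z},\tag{11}$$

so $G(x,x)$ has all moments. Put

$$R_y=e^{fz_y}G(y,y),\qquad \rho_y=e^{fz_y}G(0,y).\tag{12}$$

In a given sample, $y$ is visited with probability $\rho_y/R_y$. The total time $\ell_y$ spent there is then exponential with mean $w_yR_y$. Hence the trajectory average of $\ell_y^p$ equals

$$\Gamma(p+1)\,\rho_yw_y^pR_y^{p-1}.\tag{13}$$

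To keep track of subleading factors, let $S=1+s+f$. We call a positive quantity *moderate* if, for every $\delta>0$, it is at most $C_\delta e^{\delta S^2}(1+1/f)^{C_\delta}$. The letter $\Lambda$ stands for any moderate quantity larger than 2. Products and powers of these are moderate, and so is $e^{Cs\sqrt{\ln\Lambda}}$. A random variable is called moderate if all its norms $\|\cdot\|_p$ are. For such a variable $X$, $n\ge1$ and $1\le p'<p$, Hölder's inequality gives

$$\Big\|\sum_{|y|\le nX}\Psi_y\Big\|_{p'}\le\sum_y\|\Psi_y\|_p\,{\rm P}(nX\ge|y|)^{\frac1{p'}-\frac1p}\le\Lambda n^d\sup_y\|\Psi_y\|_p.\tag{14}$$

Appendix A proves the following substitute for the assumption of independent jumps.

*There are random levels $0<L_1<L_2<\dots$ such that the carrier, having reached $L_j$, never returns below it. They cut the trajectory into an initial piece and a sequence of blocks. The blocks, each taken with the energies of its slab $L_j\le z<L_{j+1}$ and viewed from its starting point, are independent and identically distributed. The number $N$ of distinct sites visited in a block, or in the initial piece, is moderate.*

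By Eqs. (11), (13) and (14), the duration $\Delta t$ and the length $\Delta z$ of a block have all moments. Let $t_L=\sum_{z_y<L}\ell_y$ be the time spent below level $L$. Then $v=\langle\Delta z\rangle/\langle\Delta t\rangle=\lim L/\langle t_L\rangle$. With $\eta_j=\Delta t_j-\Delta z_j/v$,

$$D_z=\frac{v^2}{2\langle\Delta t\rangle}\sum_j{\rm Cov}(\eta_i,\eta_j)=\frac{v^3}{2}\lim_{L\to\infty}\frac{{\rm Var}\,t_L}{L}.\tag{15}$$

Indeed, $t_L-L/v$ is the sum of the $\eta_j$ over the completed blocks, apart from the initial piece and one unfinished block. The number of completed blocks deviates from $L/\langle\Delta z\rangle$ by more than $L^{2/3}$ with probability smaller than any power of $1/L$. By the maximal inequality, replacing it by this value changes the sum by $o(\sqrt L)$ in mean square. The same reasoning applies to $t-z(t)/v$. It remains valid for stationary sequences with a finite range of dependence, which is why we keep the covariances in Eq. (15).

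## III. ANALYTICAL RESULTS

### A. Separation of the trap contribution (general consideration)

We call $x$ a *trap* if $\pi_x>\pi_y$ for all its neighbors $y$. For the origin this means

$$\xi_0<\zeta,\qquad \zeta=\min_{y\in\mathcal N}(\xi_y-fz_y/s).$$

The depth of a trap does not enter any conductance, so it affects only the dwell times. This fact underlies the factorization in Ref. [4], and a related device was used by Černý and Wassmer [12] for the random energy model.

Let $\mathcal F$ denote the positions of the traps together with the energies of all other sites. No two traps are neighbors, and moving a trap energy below its threshold does not change $\mathcal F$. Given $\mathcal F$, the trap energies are therefore independent truncated Gaussian variables. Define

$$\bar w_x=\langle w_x|\mathcal F\rangle,\qquad V_x={\rm Var}(w_x|\mathcal F).$$

The *reference system* has the same conductances, with $\bar w_x$ in place of $w_x$. Its quantities carry a bar. Since $\bar w_x$ depends only on the energies within distance $r$, Eq. (15) also holds for this system.

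For a function $\Phi$ of the energies, let $\Phi_y$ be the same function centered at $y$; an omitted site index refers to the origin. Define

$$Q[\Phi]=\lim_{L\to\infty}\frac1L\Big\langle\sum_{z_y<L}\rho_y\Phi_y\Big\rangle.\tag{16}$$

By Eq. (13), $Q[w]=1/v$. The limit also exists for $\Phi=VR$, as shown next. For auxiliary functions it may be taken along a common subsequence. The time in Eq. (4) is

$$\Theta=Q[VR]/Q[w].\tag{17}$$

To derive this, construct the true motion from the reference motion by multiplying each dwell time at $y$ by $w_y/\bar w_y$. Then

$$t_L=\sum_{z_y<L}(w_y/\bar w_y)\,\bar\ell_y.$$

The law of the reference trajectory depends on the energies only through $\mathcal F$. Given $\mathcal F$ and this trajectory, the factors $w_y/\bar w_y$ are independent, with mean 1 and variance $V_y/\bar w_y^2$. Thus $\langle t_L\rangle=\langle\bar t_L\rangle$, so the two velocities coincide. The law of total variance and Eq. (13) give

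$${\rm Var}\,t_L={\rm Var}\,\bar t_L+2\Big\langle\sum_{z_y<L}\rho_yV_yR_y\Big\rangle.$$

Multiplying by $v^3/2L$ and using Eq. (15) proves the equality in Eq. (4).

With $\mathcal P$ denoting the standard normal distribution function, integration over $\xi_0$ yields

$$\langle V\,|\,\xi_y,\ y\in\mathcal N\rangle=e^{2s^2}\mathcal P(\zeta+2s)-e^{s^2}\frac{\mathcal P(\zeta+s)^2}{\mathcal P(\zeta)}.\tag{18}$$

The quantity $\langle V\rangle_0$ is the average of this expression when $\zeta$ is the minimum of $q$ independent standard normal variables.

### B. Lower bound for the reference system

The inequality in Eq. (4) is a form of the thermodynamic uncertainty relation [13]. That relation is usually established for finite systems, so we give a proof for the present setting.

Let $u$ be the potential of a unit current fed into the origin, with all sites outside a finite set grounded. Let $\Omega_L=\{x:z_x<L,\ |x|\le L^2\}$, and let $c_L$ be the total conductance of the bonds touching $\Omega_L$. Summing over these bonds, we define $\Sigma_L$ and claim that

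$$\Sigma_L=\sum c_{xy}\frac{(u_x-u_y)^2}{u_x+u_y},\qquad \langle\Sigma_L\rangle\le\frac{fL}{2}+O(\ln L).\tag{19}$$

For the proof, take $\psi=\ln(1+c_Lu)$. The inequality $2(A-B)^2/(A+B)\le(A-B)\ln(A/B)$, applied to $u+1/c_L$, gives

$$\frac{(u_x-u_y)^2}{u_x+u_y}\le\frac12(u_x-u_y)(\psi_x-\psi_y)+\frac2{c_L}.$$

Since $\mathcal E(u,\psi)=\psi_0$, it follows that $\Sigma_L\le\frac12\ln[1+c_LG(0,0)]+2$. We have $\langle c_LG(0,0)\rangle=O(L^{2d}e^{fL})$, and Jensen's inequality proves Eq. (19). By letting the finite set grow, we see that it also holds for $u=G(0,\cdot)$.

Now ground the sites outside $\Omega_L$. Let $t'$ be the exit time of the reference carrier from $\Omega_L$, and let $\theta_x$ be its mean in a given sample for a start at $x$. The process $\theta_{x(t)}+t$ is a martingale with final value $t'$, and the mean number of hops $x\to y$ is $u_xc_{xy}$. In this sample, $t'$ therefore has the variance

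$$\sum_{\rm bonds}c_{xy}(u_x+u_y)(\theta_x-\theta_y)^2$$

and the mean $\theta_0=\mathcal E(u,\theta)$. The Cauchy–Schwarz inequality gives $\langle t'\rangle^2\le\langle\Sigma_L\rangle{\rm Var}\,t'$.

Except with probability smaller than any power of $1/L$, the times $t'$ and $\bar t_L$ differ by at most one block duration. Equations (15) and (19) now give $v^{-2}\le f\bar D_z/v^3$, that is, $\bar D_z\ge v/f=kT\mu/e$.

### C. Steady state

To evaluate $\Theta$ we need three properties of $Q$. They are proved in Appendix B, and $\Phi\ge0$ in all of them.

First, if $\Phi$ depends only on the energies at levels $z\ge-n$, then for every $p>1$

$$Q[\Phi]\le\Lambda(1+n)^d\|\Phi\|_p.\tag{20}$$

Second, $Q[1]\ge e^{-CS}$. Moreover, if $\Phi$ depends only on the energies in a fixed cube $|y|\le m$, then for every integer $k\ge1$

$$\left|\frac{Q[\Phi]}{Q[1]}-\langle\Phi\rangle\right|\le\langle\Phi\rangle e^{CSk}\sqrt f+\Lambda\|\Phi\|_2e^{-\gamma k^3}.\tag{21}$$

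Third, let $\Phi$ depend only on the origin and its neighbors. Suppose that it vanishes unless the origin is a trap and all the neighbors have $\xi\in[\alpha,\alpha+1]$, where $\alpha\ge0$. Then, uniformly in $\alpha$,

$$Q[\Phi]\ge\langle\Phi\rangle/\Lambda.\tag{22}$$

In particular, $\Theta>0$. This completes statement (i).

### D. Low fields

Fix $s$, so that $\Lambda$ is at most a power of $1/f$. Let $\Phi$ depend on a fixed cube and converge in mean square as $f\to0$. Taking $k\approx\sqrt{\ln(1/f)}$ in Eq. (21) gives

$$Q[\Phi]/Q[w]\to e^{-s^2/2}\langle\Phi\rangle_0.\tag{23}$$

Let $R^{(m)}\le R$ be the resistance between the origin and the outside of the cube $|y|\le m$. We apply Eq. (23) to $VR^{(m)}$ and then let $m\to\infty$. Together with Eq. (4), this proves Eq. (6).

In 2D the zero-field resistance is infinite, and we need its rate of divergence. The zero-field diffusion coefficient obeys the variational formula [14]

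$$D_0\langle w\rangle=\inf_\psi\frac12\Big\langle\sum_{y\in\mathcal N}c_{0y}(z_y+\psi_y-\psi_0)^2\Big\rangle_0,\tag{24}$$

where $\psi$ runs over bounded functions of finitely many energies. Fix a small $\delta>0$. For each axis $i$, choose a function $\psi^i$ that attains the corresponding infimum within a factor $1+\delta$.

Put $n=1/f$. Choose a smooth function $\beta$ that equals 1 below $\delta$, vanishes above $1-\delta$, and satisfies $\int\beta'^2\le1+3\delta$. Consider the trial potential

$$U_x=\varphi(x)+\sum_i\psi^i_x\,\partial_i\varphi(x),\qquad \varphi(x)=\beta\Big(\frac{\ln\|x\|}{\ln n}\Big).$$

Dirichlet's principle gives $1/R\le\mathcal E(U,U)$. The potential varies only for $n^\delta-C\le\|x\|\le n^{1-\delta}+C$. There the field changes the conductances by a factor $1+o(1)$, so we may compute the energy at zero field. In this region

$$U_{x+y}-U_x=\sum_i(y_i+\psi^i_{x+y}-\psi^i_x)\,\partial_i\varphi(x)+O(\|x\|^{-2}).$$

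The mixed terms vanish on angular integration, and $\int|\nabla\varphi|^2=2\pi\int\beta'^2/\ln n$. For large $n$ we obtain

$$\langle\mathcal E(U,U)\rangle_0\le(1+C\delta)\,2\pi D_0\langle w\rangle/\ln n.$$

The energy is a sum of terms of size $O(\|x\|^{-2})$, which have all moments and a finite range of dependence. Splitting it into finitely many sums of independent terms shows that every norm of its fluctuation is $O(n^{-\delta})$. Hence

$$R\ge(1-C\delta)\frac{\ln(1/f)}{2\pi D_0\langle w\rangle}\tag{25}$$

outside an event $A$ whose probability is smaller than any power of $f$. This event involves only sites with $|x|\le n$, so Eq. (20) gives $Q[V1_A]\to0$. Inserting Eq. (25) into Eq. (17), using Eq. (23) for $\Phi=V$, and letting $\delta\to0$ proves Eq. (5).

### E. Low temperatures

Let $s$ be large and $f\le\kappa s$ with a fixed $\kappa$, on which the constants may depend. This covers any bounded range of fields $F$.

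*Escape resistance.* Let $\mathcal N_0=\mathcal N\cup\{0\}$. Define $R^*$ as the resistance between the origin and the outside of $\mathcal N_0$ when $\pi$ is set to infinity at the origin and at all outside sites. It depends only on the $q$ neighbors. Each of them is adjacent to the outside, so

$$\Big(\sum_{y\in\mathcal N}\nu_y\pi_y\Big)^{-1}\le R^*\le C\min_{y\in\mathcal N}\pi_y^{-1}.\tag{26}$$

Let $\mathcal C$ be the set of sites $y\ne0$ with $|y_\perp|\le m$ and $z_y\ge-m$, where $m$ is a large constant. Let $Y$ be the sum of $\pi_y^{-1}$ over $\mathcal C$ with the $q$ largest terms removed. We claim that

$$R^*\le R\le R^*+CY+Cw^{-1}1_{\{0\text{ is not a trap}\}}.\tag{27}$$

The lower bound holds because raising conductances lowers the resistance. For the upper bound, let $A$ be the set of removed sites.

If $A=\mathcal N$, take the unit current that defines $R^*$ and continue it to infinity within $\mathcal C\setminus\mathcal N$. By Eq. (10), its dissipation is at most the right side of Eq. (27).

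If $A\ne\mathcal N$, consider the connected component $A'$ of the origin in the complement of $A$. Finite subsets of $\mathbb Z^d$ satisfy $|A'+\mathcal N_0|\ge|A'|+|\mathcal N_0|-1$, and for $|A'|\ge2$ equality requires both sets to be arithmetic progressions [15]. Since $\mathcal N_0$ is not collinear, a finite set of two or more sites has more than $q$ outer neighbors. Thus $A'$ is infinite. A self-avoiding path in $A'$ reaches, within a bounded number of steps, a site farther than $q$ from $A$. At most $q$ sideways steps then lead to a column free of $A$, which we follow to infinity. For large $m$ this path stays in $\mathcal C$, and its resistance obeys the required bound.

To estimate moments, bound the minimum in Eq. (26) by the geometric mean. Also, $Y^{q+1}$ is at most the sum of $\prod_i\pi_{y_i}^{-1}$ over ordered $(q+1)$-tuples of distinct sites of $\mathcal C$. For $0<p\le q$ these facts give

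$$\langle R^{*p}\rangle\le\Lambda e^{p^2s^2/2q},\qquad \langle Y^p\rangle\le\Big(\sum_{y\in\mathcal C}\langle\pi_y^{-p/(q+1)}\rangle\Big)^{q+1}\le\Lambda e^{p^2s^2/2(q+1)}.\tag{28}$$

*The trap term.* Write $A\asymp B$ if both $A/B$ and $B/A$ are moderate. Then

$$Q[w]\asymp e^{s^2/2},\qquad Q[VR^*]\asymp e^{2s^2+s^2/2q},\tag{29}$$

$$Q[V(R-R^*)]\le\Lambda e^{2s^2+s^2/2(q+1)}.\tag{30}$$

For the upper bounds, note that $V$ vanishes outside traps. At a trap, $V\le\langle w^2|\mathcal F\rangle$, while $\rho$, $R$ and $R^*$ are determined by $\mathcal F$. Hence $Q[VR^*]\le Q[w^2R^*]$ and $Q[V(R-R^*)]\le CQ[w^2Y]$. The variable $w$ is independent of $R^*$ and $Y$, and $\langle w^p\rangle=e^{p^2s^2/2}$. It remains to use Eqs. (20) and (28) with $p$ arbitrarily close to 1.

For the lower bounds, use Eq. (22) with $\alpha=0$ for $w$ and with $\alpha=s/q$ for $VR^*$. In the second case the neighbors have the required energies with probability at least $e^{-s^2/2q-Cs}$, and then $R^*\ge e^{s^2/q-Cs}$. Finally, Eq. (18) gives

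$$\langle V\,|\,\xi_y,\ y\in\mathcal N\rangle=e^{2s^2}[1-O(e^{-s^2/2})]\qquad\text{for }\zeta\ge-s/2.\tag{31}$$

*The reference term.* We next show that

$$\bar D_z\le\Lambda e^{-s^2}v^2\Theta.\tag{32}$$

Let $\lambda(t)=\langle w|\xi<t\rangle=e^{s^2/2}\mathcal P(t+s)/\mathcal P(t)$. Then $\bar w\le\hat w=\lambda(\max(\xi_0,\zeta))$, and $\hat w$ decreases in all the energies. For $t\ge0$, the probability that $\max(\xi_0,\zeta)<-t$ is at most $Ce^{-t^2+Ct}$. Gaussian tail bounds give

$$\lambda(-t)\le C(1+t)\times\begin{cases}e^{(s^2+t^2)/2},&0\le t\le s,\\ e^{st},&t\ge s.\end{cases}$$

It follows that $\langle\hat w^p\rangle\le e^{p^2s^2/4+Cs}$ for $p\ge2$.

The duration of a block satisfies $\Delta\bar t\le N(\sum\bar\ell_y^p)^{1/p}$, where the sum runs over its sites. By Eq. (13), this sum has the mean $\Gamma(p+1)\langle\Delta z\rangle Q[\bar w^pR^{p-1}]$. For $p>2$, Hölder's inequality and Eq. (27) give

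$$\langle\Delta\bar t^{\,2}\rangle\le\Lambda\,Q\big[\hat w^p(R^*+Y)^{p-1}+w\big]^{2/p}.$$

Now apply Eq. (20). Since $R^*+Y$ increases in all the energies, Harris's inequality [16] bounds the mixed moments by products of the moments of $\hat w$ and $R^*+Y$. Taking $p$ close to 2, and the exponent in Eq. (20) close to 1, yields

$$\langle\Delta\bar t^{\,2}\rangle\le\Lambda e^{s^2+s^2/2q}.$$

Equation (15) and $\langle\Delta t\rangle\ge1/v$ give $\bar D_z\le Cv^3(\langle\Delta\bar t^{\,2}\rangle+\Lambda/v^2)$. On the other hand, $v^2\Theta\ge v^3Q[VR^*]$. With Eq. (29) this proves Eq. (32).

At fixed $F$ one has $\Lambda=e^{o(s^2)}$. Statement (iii) therefore follows from Eqs. (4), (29), (30) and (32).

*The prefactor.* In the range (8), apply Eq. (21) to $\Phi=w$ and $\Phi=VR^*$. Both satisfy $\|\Phi\|_2\le e^{Cs^2}\langle\Phi\rangle$. Choose $k$ to be a sufficiently large multiple of $s^{2/3}$. The second error term is then below $e^{-s^2}\langle\Phi\rangle$, and for large $C_1$ the first is below $f^{1/4}\langle\Phi\rangle$.

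For small $\gamma_1$, the terms estimated in Eqs. (30) and (32) have relative size $O(e^{-\gamma s^2})$, which is $O(f^{1/4})$. Thus

$$D_z=v^2\frac{\langle VR^*\rangle}{\langle w\rangle}[1+O(f^{1/4})].$$

When $\zeta<-s/2$ we have $R^*\le C$, whereas $\langle R^*\rangle\ge e^{s^2/2q-Cs}$. Equations (18) and (31) therefore give $\langle VR^*\rangle=e^{2s^2}\langle R^*\rangle[1+O(e^{-\gamma s^2})]$. Removing the field changes $R^*$ by a factor $1+O(f)$. This proves Eq. (9).

For nearest-neighbor hopping, with $\nu_y=\nu$, the circuit consists of $q=2d$ parallel branches. Each has the conductances $\nu\pi_y$ and $(q-1)\nu\pi_y$ in series. Hence $\langle R^*\rangle_0=q\tau/(q-1)$, which completes statement (iv).

## IV. COMPARISON WITH EARLIER RESULTS

Equation (9) shows that Eq. (3) is asymptotically exact in the range (8), and it fixes the fitted parameter:

$$\overline{n_{\rm esc}}=\langle R^*\rangle_0/\tau.\tag{33}$$

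For nearest-neighbor hopping this is $4/3$ in 2D and $6/5$ in 3D. For longer hops it is a ratio of two $q$-dimensional Gaussian integrals.

These integrals have a simple meaning. The decisive traps lie near $-2\sigma^2/kT$, as found in Ref. [4]. In addition, they are enclosed by a wall of $q$ neighbors with energies near $+\sigma^2/qkT$. The wall produces the term $1/2q$ in Eq. (7). With nearest-neighbor hops, a carrier that has climbed the wall falls back with probability $1/q$.

At fixed temperature and $F\to0$, Eq. (5) shows that Eq. (3) cannot hold in 2D with any constant $\overline{n_{\rm esc}}$. A planar walk keeps returning to a trap until the drift has carried it a distance of order $1/f$. The logarithm expected from weak-disorder theory [6] is thus present in $D_z-kT\mu/e$ at every strength of disorder. There is no conflict with Eq. (9), because in the range (8) the resistance of the wall exceeds that of the surrounding medium.

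The results have three limitations. Equations (5) and (6) are lower bounds, since we have not determined $\bar D_z-kT\mu/e$ at fixed temperature. The formulas contain the mobility at the actual field, and we have not proved that it equals its zero-field value in the range (8). Finally, $C_1$ and $\gamma_1$ have not been computed, so we do not claim that Eq. (33) applies to the simulations of Ref. [4], which used $s\lesssim3$. Statements (i) and (ii) do apply at those temperatures.

## V. CONCLUSIONS

Averaging over the depths of all local energy minima separates an exact trap contribution from the longitudinal diffusion coefficient. It follows that $D_z>kT\mu/e$ at every nonzero field, and that in 2D the difference is larger than parabolic as $F\to0$.

At low temperatures the trap contribution exhausts $D_z$. The exponent of $D_z$ is given by Eq. (7) at any fixed field, and its prefactor by Eq. (9) in the range (8). Neither result assumes independent trapping events or contains an adjustable parameter.

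## APPENDIX A: INDEPENDENT BLOCKS

We follow the regeneration scheme of Sznitman and Zerner [17]. It was adapted to biased conductance models by Shen and by Fribergh [18], and the device of observing the walk only on good sites is also used by the latter. Our task is to obtain bounds that remain moderate at low temperature.

We generate the motion as follows. At rate 1, a carrier at $x$ *attempts* a hop to a site $y$ chosen with probability $\nu_{y-x}$. It draws a uniform number $\omega\in[0,1]$ and hops if $\omega\le\pi_y/\pi_x$.

### 1. Shells

The shell $W_k=\{y:(k-1)r<|y|\le kr\}$ is connected by nearest-neighbor bonds, and no hop jumps over it. Fix an integer $m\ge0$. Let $K$ be the smallest $k>m+\sqrt S$ such that $|\xi|\le k$ throughout $W_k$. The shells fail this test independently, with probabilities at most $Ck^de^{-k^2/2}$. Therefore

$${\rm P}(K>k)\le\Lambda e^{-\gamma k^3},\tag{A1}$$

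and $e^{CSK}$ is moderate. Since every current from the origin crosses $W_K$,

$$1/G(0,0)\le e^{CSK}.\tag{A2}$$

Let $X_i$ be the sum of $\pi^{-1}$ along the $i$-th ray that leaves the front face of $W_K$ in the field direction. Leading a current through the shell to the best ray gives

$$\max_{x\in W_K}G(x,x)\le B=e^{CSK}+C\min_iX_i.\tag{A3}$$

Given $K$, there are more than $\sqrt S$ independent rays. For fixed $j\ge p$, bounding the minimum by the geometric mean of $j$ of them gives $\langle\min_iX_i^p\rangle\le C(1+1/f)^je^{p^2s^2/2j}$. For $S<j^2$ a single ray suffices. As $j$ is arbitrary, $B$ is moderate.

### 2. Number of visited sites

Let $N_L$ be the number of distinct sites visited before the carrier first enters $z\ge L$. We show that, for all integers $L\ge1$,

$${\rm P}(N_L>\Lambda L)\le2e^{-L}.\tag{A4}$$

Divide each column into cells of $b=\lceil4S/f\rceil$ sites. If the largest $|\xi|$ in a cell is $\xi_{\max}$, this cell *spoils* $l=\max(0,\lceil\xi_{\max}-M_0\rceil)$ consecutive cells, starting with itself and going against the field. The number $X$ of spoiled cells in a fixed set of $n$ cells satisfies, by independence,

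$$\langle e^{\beta X}\rangle\le\exp(n\beta\langle le^{\beta l}\rangle)\le e^n,$$

provided that $M_0=\sqrt{2\ln b}+C_\beta$. There are at most $C^n$ connected sets of $n$ cells containing the origin. Choose $\beta$ large. Then, with probability at least $1-e^{-L}$, every such set with $n\ge L$ is at least half unspoiled. Fix a sample with this property.

Call the sites of unspoiled cells good. For a good $x$, let $c_k$ be the conductance between $x+k\hat z$ and $x+(k+1)\hat z$. Since $s/b\le f/4$,

$$\pi_x/c_k\le Ce^{2s(M_0+1)}e^{-3fk/4}.\tag{A5}$$

Write a finitely supported function $\psi_x$ as the sum of its differences along the ray. Apply the Cauchy–Schwarz inequality with weights $e^{-fk/2}$, and sum over good $x$. This gives

$$\sum_{x\ \rm good}\pi_x\psi_x^2\le\Lambda_1\mathcal E(\psi,\psi),\qquad \Lambda_1=Ce^{2s(M_0+1)}(1+1/f)^2.$$

Let $n\ge L$. Stop the carrier when it leaves $\{z<L,\ |x|\le2n(b+r)\}$, and record its position after an attempt only if that position is good. The resulting chain is reversible with respect to $\pi$. Its Dirichlet form is the energy of the harmonic extension, so its nonnegative transition matrix has norm at most $1-1/\Lambda_1$ in $\ell^2(\pi)$.

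If $N_L>2nb$, the carrier visits $2n$ cells, and this chain makes at least $n-1$ steps. It starts at a site $x$ in one of the first $L$ visited cells, so $z_x\ge-L(b+r)$. The probability of making that many steps is at most

$$\Big(\sum_{y}\pi_y/\pi_x\Big)^{1/2}e^{-(n-1)/\Lambda_1}\le(Cnb)^{d/2}e^{sM_0+CSL-(n-1)/\Lambda_1},$$

where $y$ runs over the states of the chain. This is below $e^{-L}$ for $n=\Lambda L$, which proves Eq. (A4).

### 3. Probability of not turning back

Let $h_x$ be the probability, in a given sample, that a carrier starting at $x$ never attempts a negative level. Put $M=C\sqrt{\ln\Lambda}$ with a sufficiently large moderate $\Lambda$. We show that

$$\langle h_0\,1_{\{|\xi_0|\le M\}}\rangle\ge1/\Lambda.\tag{A6}$$

Define $c_x^-=\pi_x\sum_{z_y<0}\nu_{y-x}$ and $J=\sum c_x^-h_x$, where $x$ runs over the column $0,\hat z,2\hat z,\dots$. Only the first $r$ terms of $J$ are nonzero.

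First replace $h_x$ by the probability of entering $z\ge L$ before a forbidden attempt. It satisfies $\sum_{z_y\ge0}c_{xy}(h_y-h_x)=c_x^-h_x$ for $0\le z_x<L$. Multiply by $1-h_x$, sum over the column, and symmetrize using invariance under transverse shifts. The result is

$$\langle J\rangle=\Big\langle\sum_x\Big[c_x^-h_x^2+\frac12\sum_{z_y\ge0}c_{xy}(h_x-h_y)^2\Big]\Big\rangle\ge\Big\langle\Big(\frac1{c_0^-}+\sum_{k\ge0}\frac1{c_k}\Big)^{-1}\Big\rangle.$$

The origin is good with probability at least $1/2$, so Eq. (A5) gives $\langle J\rangle\ge1/\Lambda$. By Eq. (A4) every level is eventually reached, and the bound persists as $L\to\infty$.

At $x$, forbidden attempts occur at rate $c_x^-/\pi_x$, and final departures occur at rate $1/[\pi_xG(x,x)]$. Thus $c_x^-h_x\le1/G(x,x)$, and $J$ is moderate by Eq. (A2). By the Cauchy–Schwarz inequality, at least half of $\langle J\rangle$ comes from samples with $|\xi|\le M$ on the first $r$ sites of the column. In these samples, direct forward hops from the origin give $J\le Ce^{CsM+fr}h_0$. Equation (A6) follows.

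### 4. Markers

Call an attempt from $x-\hat z$ to $x$ a *marker* if three conditions hold: $z_x$ exceeds all levels visited or attempted earlier, both sites have $|\xi|\le M$, and $\omega\le e^{-2sM}$. Such an attempt succeeds whatever the value of $\xi_x\in[-M,M]$. After a marker, the energies at levels $z\ge z_x$ are therefore independent of the past and of the energies below. They have their original law, except for the condition $|\xi_x|\le M$.

To count markers, start a trial at the site $y_j$ where the carrier first enters $z\ge2rj$. Call the trial eligible if $|\xi|\le M$ at $y_j,\dots,y_j+r\hat z$. With probability $p_1=(\nu_{\hat z}e^{-2sM})^r\ge1/\Lambda$, the next $r$ attempts are unit steps forward with $\omega\le e^{-2sM}$. In an eligible trial the last of them is a marker, below level $2r(j+1)$.

Each ineligible trial requires its own site with $|\xi|>M$ within distance $r$ of the trajectory. Reveal the energies within this distance as the carrier advances. In order of discovery they are independent Gaussian variables. By Eq. (A4), at most $\Lambda n$ of them are revealed by the start of trial $n$, except with probability $2e^{-n}$. This $\Lambda$ does not depend on $M$, so we may require $\Lambda{\rm P}(|\xi|>M)\le1/4$.

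Binomial estimates now show that, with probability at least $1-Ce^{-\gamma p_1n}$, half of the first $n$ trials are eligible and at least $p_1n/4$ markers lie below level $2r(n+1)$. The level $H_k$ of the $k$-th marker thus satisfies

$$\|H_k\|_p\le\Lambda k.\tag{A7}$$

### 5. Blocks

A marker *succeeds* if no lower level is attempted afterwards. By Eq. (A6), this has conditional probability $p_0\ge1/\Lambda$. For a marker that fails, let $X$ be the highest level attempted before the failure, measured from the marker. Put $X=0$ in case of success.

If $L\le X<2L$ with $L>2r$, the carrier visits a site $x$ with $z_x\ge L-r$ and later a site $y$ with $z_y<r$. By Eq. (A4), both lie within distance $\Lambda L$, except with probability $4e^{-2L}$. The probability of reaching $y$ from $x$ is $G(x,y)/G(y,y)\le G(x,x)\pi_y$. Averaging with Eq. (11) and summing over $x$ and $y$ gives

$${\rm P}(L\le X<2L)\le4e^{-2L}+\Lambda L^{2d}e^{s^2-fL}.$$

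The last term is below $e^{-fL/2}$ once $L$ exceeds a moderate threshold. Hence $X$ is moderate.

Test the first marker, and after each failure test the next marker to occur. Each failure discards at most $X+1$ markers. The index $I$ of the first successful marker therefore satisfies

$$\|I\|_p\le1+\sum_{i\ge0}(1-p_0)^{i/p}\|X+1\|_p\le\Lambda.$$

Since $\langle H_I^p\rangle\le\sum_k\|H_k\|_{2p}^p{\rm P}(I=k)^{1/2}$, the level $H_I$ is moderate. The same argument with Eq. (A4) shows that $N_{H_I}$ is moderate.

The successful markers define the levels $L_j$. Given that a marker succeeds, the success or failure of all earlier markers is decided before it. Its own success depends only on the half-space ahead and on later attempts. The future of each successful marker is thus independent of its past. It has the law of the original process conditioned on $|\xi_0|\le M$ and on never attempting a negative level. This proves that the blocks are independent and identically distributed. The conditioning event has probability at least $1/\Lambda$, so the number of sites in a block is moderate.

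## APPENDIX B: PROPERTIES OF THE STEADY STATE

### 1. Upper bound

Surround each site $y$ by its shell from Appendix A, with index $K_y$. By Eq. (A1), the sites with $|y|\le rK_y$ contribute a bounded amount to the sum in Eq. (16). Any other site can be reached only through its shell. Equation (A3) then bounds $\rho_y$ by $B_y$ times the probability of visiting that shell.

It therefore suffices to sum, over $k$ and over the visited sites below level $L+kr$, the translates of

$$\Psi^{(k)}=\sum_{|y|\le kr}1_{\{K_y=k\}}B_y\Phi_y.$$

For $1<p'<p$ we have $\|\Psi^{(k)}\|_{p'}\le\Lambda e^{-\gamma k^3}\|\Phi\|_p$. This function depends only on the levels $z\ge-n'$, where $n'=n+2kr$.

The visited sites in question belong to at most $L+kr$ blocks and the initial piece. All blocks with index larger than $n'$ contribute the same mean. The initial piece and the first $n'+1$ blocks lie within distance $n'X$ of the origin, with $X$ moderate. By Eq. (14), each contribution has mean at most $\Lambda n'^d\|\Psi^{(k)}\|_{p'}$. Summation over $k$ proves Eq. (20).

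### 2. Lower bounds

The first $\lfloor L/r\rfloor$ distinct sites visited lie below level $L$. They are among the first $CL$ sites revealed in the procedure of Appendix A 4. With probability tending to 1, at least half of them therefore have $|\xi|\le C$. Since $R_y\ge1/w_y$, we obtain $Q[1]\ge e^{-CS}$.

To prove Eq. (22), associate the site $y=x+(r+1)\hat z$ with a marker at $x$. The energies of $y$ and its neighbors are independent of the past. If $\Phi_y\ne0$, the carrier follows the path $x\to x+\hat z\to y$ with probability at least $\gamma e^{-s(M+\alpha+1)}$, and $R_y\ge e^{s\alpha-fr}$. The factors containing $\alpha$ cancel, so each marker contributes at least $\langle\Phi\rangle/\Lambda$ to the sum in Eq. (16). Different markers give different sites $y$, and by Eq. (A7) their density per level is at least $1/\Lambda$.

### 3. Local equilibrium

Let $u=G(0,\cdot)$. Consider a site $y$ with $K_y\le k$ and $|y|>kr$, and let $W$ be its shell. For $x\in W$, let $H(x)$ be the probability that the first visit to $W$ occurs at $x$. Let $E(x)$ be the current leaving $x$ when $W$ is held at unit potential. Define

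$$\bar u=\sum_WH\Big/\sum_WE,\qquad \chi=H-\bar uE.$$

These quantities do not depend on the energies strictly inside the shell. At sites $x'$ in or inside $W$ one has $\sum_xE(x)G(x,x')=1$ and $u(x')=\sum_xH(x)G(x,x')$. Hence

$$u(x')-\bar u=\sum_{x\in W}\chi(x)G(x,x').\tag{B1}$$

Both $\bar u$ and $u(y)$ are weighted averages of $u$ over $W$. With $\Delta u=\max_Wu-\min_Wu$, this gives $|u(y)-\bar u|\le\Delta u$.

The sources $\chi$ sum to zero, and any two sites of $W$ are joined by a path of resistance at most $e^{CSk-fz_y}$. Conversely, the potential created by $\chi$ is at most $\Delta u$ in absolute value on $W$, hence everywhere, so $|\chi(x)|\le2\pi_x\Delta u$. Thus

$$\Delta u\le e^{CSk-fz_y}\sum_W|\chi|,\qquad \sum_W|\chi|\le e^{CSk+fz_y}\Delta u.$$

Now replace the energies in the cube of radius $m$ around $y$ by independent copies, and mark the new quantities by a prime. Since $\bar u$ and $\chi$ are unchanged, $|u'(y)-u(y)|\le e^{CSk}\Delta u$. The pairs $(\rho_y',\Phi_y')$ and $(\rho_y,\Phi_y)$ have the same law given the shell, and $\Phi_y'$ is independent of the original sample. Therefore

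$$\big|\langle\rho_y(\Phi_y-\langle\Phi\rangle)1_{\{K_y\le k\}}\rangle\big|\le\langle\Phi\rangle e^{CSk}\langle e^{fz_y}\Delta u\,1_{\{K_y\le k\}}\rangle.\tag{B2}$$

Summing the differences of $u$ over the nearest-neighbor bonds of $W$ gives

$$e^{fz_y}\Delta u\le e^{CSk}\sum_{xx'}\left[c_{xx'}\frac{(u_x-u_{x'})^2}{u_x+u_{x'}}\right]^{1/2}(\rho_x+\rho_{x'})^{1/2}.$$

Sum Eq. (B2) over $y\in\Omega_L$ with $|y|>kr$. The omitted sites do not affect the limit (16), because the block sizes have all moments. Each bond occurs in at most $Ck^d$ shells. After division by $L$, the Cauchy–Schwarz inequality and Eq. (19) bound the result by $\langle\Phi\rangle e^{CSk}\sqrt{fQ[1]}$.

By Eqs. (20) and (A1), the sites with $K_y>k$ contribute at most $\Lambda\|\Phi\|_2e^{-\gamma k^3}$. Dividing by $Q[1]\ge e^{-CS}$ proves Eq. (21).
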